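\documentclass[12pt]{amsart}

\usepackage{amsmath, amsfonts, amssymb, amsthm, mathrsfs}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{{\mathbb C}}
\newcommand{\R}{{\mathbb R}}
\renewcommand{\O}{{\mathscr O}}
\newcommand{\m}{{\mathfrak m}}
\newcommand{\lie}{\mathfrak}
\newcommand{\End}{\operatorname{End}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\pr}{{\operatorname{pr}}}
\newcommand{\alg}{{\operatorname{alg}}}
\renewcommand{\phi}{\varphi}

\title{Holomorphic linearisation by a single flow}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $G$ be a reductive complex Lie group, $X$ a Stein $G$-manifold and $V$ a $G$-module. Suppose that the categorical quotients of $X$ and $V$ are biholomorphic by a map that respects the Luna strata and their labels. Kutzschebauch, L\'arusson and Schwarz proved that $X$ is then $G$-biholomorphic to $V$, provided either that the map lifts locally to $G$-biholomorphisms or that $V$ is large. Their proofs rest on equivariant Oka principles and, in the second case, on lifting differential operators of all orders from the quotient.

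We give a short proof of both theorems that needs neither tool. The linearising map is an explicit limit, formed from the flow of one invariant vector field on $X$. The argument also shows that largeness can be replaced by the infinitesimal lifting property alone.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{sec:introduction}

\noindent
When does an action of a reductive complex Lie group $G$ on $\C^n$ become linear in suitable coordinates? The history of this question, for algebraic and for holomorphic actions, is told in \cite{Kraft} and \cite{Huckleberry}. Schwarz \cite{Schwarz1989} found algebraic actions that cannot be linearised algebraically, but the Oka principle of Heinzner and Kutzschebauch \cite{HK} linearises them holomorphically. Derksen and Kutzschebauch \cite{DK} then produced, for every nontrivial $G$, holomorphic actions that cannot be linearised holomorphically. Their examples are detected by the categorical quotient.

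The quotient $Q_X$ of a Stein $G$-manifold $X$ is divided into Luna strata, each labelled by a slice representation (see Section \ref{sec:background}). A biholomorphism of quotients is \emph{stratified} if it preserves the labels. For $X$ to be $G$-biholomorphic to a $G$-module $V$, there must be a stratified biholomorphism $\phi\colon Q_X\to Q_V$. Kutzschebauch, L\'arusson and Schwarz \cite{KLSlin} proved two converses, and our purpose is to give a simple proof of both.

Given $\phi$, write $Q$ for both quotients, and let $p\colon X\to Q$ and $r\colon V\to Q$ be the quotient maps. One calls $X$ and $V$ \emph{locally $G$-biholomorphic over a common quotient} if each point of $Q$ has a neighbourhood $\Omega$ admitting a $G$-biholomorphism $h\colon p^{-1}(\Omega)\to r^{-1}(\Omega)$ with $r\circ h=p$. The first converse is \cite[Theorem 1.1]{KLSlin}.

\begin{theorem}\label{thm:main1}
If a Stein $G$-manifold $X$ and a $G$-module $V$ are locally $G$-biholomorphic over a common quotient, then there is a $G$-biholomorphism $\Phi\colon X\to V$. It can be chosen so that $r\circ\Phi=p$.
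\end{theorem}

Let $X_\pr$ be the union of the closed orbits in $X$ with trivial isotropy group. One calls $X$ \emph{large} if $X\setminus X_\pr$ is a closed analytic subset of codimension at least $2$ and, for each $n\geq1$, the set $\{x\in X\mid \dim G_x=n\}$ has codimension at least $n+2$. For a simple group $G$, only finitely many isomorphism classes of modules with $V^G=0$ fail to be large \cite[Corollary 11.6]{Schwarz1995}. The second converse, \cite[Theorem 1.4]{KLSlin}, is the main theorem of that paper.

\begin{theorem}\label{thm:main2}
Let $X$ be a Stein $G$-manifold, $V$ a $G$-module and $\phi\colon Q_X\to Q_V$ a stratified biholomorphism. If $V$, or equivalently $X$, is large, then there is a $G$-biholomorphism $X\to V$. In particular, after a change of $\phi$, the manifolds $X$ and $V$ are locally $G$-biholomorphic over a common quotient.
\end{theorem}

\begin{remark}
The proof of Theorem \ref{thm:main1} in \cite{KLSlin} transfers the Euler vector field of $V$ to $X$ by way of $Q$, builds a $G$-diffeomorphism from the two flows, and makes it holomorphic by the Oka principle of \cite{KLSOka}. (A special case had been deduced from \cite{HK} in \cite{KLS15}.) Theorem \ref{thm:main2} is then reduced to Theorem \ref{thm:main1}. The reduction uses \cite{HK} to linearise a neighbourhood of $X^G$, deforms a local automorphism of $Q$ to one that preserves the grading, and lifts the resulting isotopy. The deformation comes from \cite{Schwarz2014} and depends on the lifting of differential operators of all orders \cite{Schwarz1995}. The later accounts \cite{KS} and \cite{KLSsurvey} rely on these proofs, and we know of no others.
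\end{remark}

We keep from \cite{KLSlin} the idea of lifting a linear vector field from $V$ to a complete field on $X$. What we add is control of the linear part of the lift at the fixed point $x_0\in X$ over $r(0)$. An arbitrary lift may have a saddle there. If the linear part is unipotent, however, the backward flow draws all of $X$ into $x_0$, and the map that linearises the flow is the required $G$-biholomorphism. For Theorem \ref{thm:main1} such a lift is supplied by Cartan's Theorem B. For Theorem \ref{thm:main2} we pass through $Q$ twice: we carry a local Euler field from $X$ to $V$, discard its nonlinear terms, and carry the result back. No automorphism of $Q$ has to be deformed or lifted. In Section \ref{sec:small} we note that this also removes a hypothesis from a criterion of \cite{KLSlin} for modules that are not large.

The limit that linearises the flow is the classical one for Poincar\'e's theorem; see Sternberg \cite{Sternberg}, and Rosay and Rudin \cite{RR} for the passage to a whole basin of attraction. Bursztyn, Lima and Meinrenken \cite{BLM} use Euler-like vector fields in the same way to obtain smooth equivariant normal forms. Lemmas \ref{lem:saturated}, \ref{lem:complete} and \ref{lem:lift} are known, and we include short proofs of them. The results on which the proofs of the two theorems depend are listed in the next section.

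\section{Background}\label{sec:background}

\noindent
We use the following facts from \cite{Luna} and \cite{Snow}. A Stein $G$-manifold $X$ has a categorical quotient $p\colon X\to Q_X$. This is a holomorphic surjection onto a reduced Stein space, and $p^*$ identifies $\O(\Omega)$ with $\O(p^{-1}(\Omega))^G$ for every open $\Omega\subset Q_X$. The open sets $p^{-1}(\Omega)$ are called \emph{saturated}. Each fibre of $p$ contains exactly one closed orbit, which lies in the closure of every orbit in that fibre. The quotient of a module $V$ is the affine variety with coordinate ring $\O_\alg(V)^G$.

Let $Gx$ be a closed orbit. Then $H=G_x$ is reductive, and the $H$-module $W=T_xX/T_x(Gx)$ is the \emph{slice representation}. The pair $(H,W)$, up to conjugacy and isomorphism, is the \emph{label} of $p(x)$, and the points with a given label form a \emph{Luna stratum}. The \emph{slice theorem} states that a saturated neighbourhood of $x$ is $G$-biholomorphic to $G\times^HW_0$, where $W_0$ is an $H$-saturated neighbourhood of $0$ in $W$ and $x$ corresponds to $[e,0]$.

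It follows that $X_\pr$ is saturated and is a principal $G$-bundle over a smooth open subset of $Q_X$. It also follows that fibres which correspond under a stratified biholomorphism $\phi\colon Q_X\to Q_V$ have $G$-biholomorphic saturated neighbourhoods, although these biholomorphisms need not induce $\phi$. Since largeness can be checked on saturated open sets, $X$ is then large if and only if $V$ is.

The next lemma is standard (compare \cite[Section 5]{HK}). The proof uses the minimal vectors of Kempf and Ness \cite{KN}.

\begin{lemma}\label{lem:saturated}
A $G$-invariant open neighbourhood $U$ of a closed orbit contains a saturated neighbourhood of that orbit.
\end{lemma}

\begin{proof}
By the slice theorem we may assume that $X$ is a module and the orbit is $\{0\}$. Choose a norm, and let $M$ be the closed cone of vectors $w$ with $|w|\leq|gw|$ for all $g\in G$. Every closed orbit meets $M$. Put $\rho=\sum|f_i|^{1/d_i}$, where the $f_i$ are homogeneous generators of the invariant polynomials, of degrees $d_i>0$. If $\rho(w)=0$, then $0\in\overline{Gw}$, so $\rho$ has no zero on $M\setminus\{0\}$. By homogeneity, $\rho(w)\geq c|w|$ on $M$ for some $c>0$. Thus for small $\epsilon>0$, every closed orbit in the saturated set $\{\rho<\epsilon\}$ meets $U$. Every orbit in this set has such a closed orbit in its closure, so it meets $U$ and hence lies in $U$.
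\end{proof}

All vector fields are holomorphic. A vector field $B$ on an open set $\Omega\subset Q_X$ is a derivation of $\O_\Omega$. A vector field $A$ on an open subset of $p^{-1}(\Omega)$, not necessarily invariant, is a \emph{lift} of $B$ if $A(p^*f)=p^*(Bf)$ for all local holomorphic functions $f$ on $\Omega$. An invariant field $A$ on $p^{-1}(\Omega)$ is a lift of a unique field $p_*A$. Fix a maximal compact subgroup $K$ of $G$. The average over $K$ of a lift defined on $p^{-1}(\Omega)$ is again a lift, and it is $G$-invariant because $G$ is the complexification of $K$.

From complex analysis we need Cartan's Theorem B and two extension theorems. Let $Z$ be a closed analytic subset of a complex manifold $Y$. If $Z$ has codimension at least $2$, then holomorphic sections of a vector bundle on $Y$ extend across $Z$ (Hartogs). If $Z$ has codimension at least $3$, then the restriction $H^1(Y,\O)\to H^1(Y\setminus Z,\O)$ is bijective (Scheja \cite{Scheja}).

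\section{Proof of Theorem \ref{thm:main1}}\label{sec:first}

\noindent
From now on $X$ is a Stein $G$-manifold, $V$ is a $G$-module, and their quotients are identified with one space $Q$ by a stratified biholomorphism.

Let $I=\bigoplus_{k\geq1}I_k$ be the ideal of invariant polynomials on $V$ without constant term, graded by degree. Choose $d$ so that $I_1\oplus\dots\oplus I_d$ generates $\O_\alg(V)^G$, and let $r_1,\dots,r_m$ be a homogeneous basis of this sum. It embeds $Q$ as a closed subvariety of $\C^m$, so we may regard $r=(r_1,\dots,r_m)$ and $p$ as maps to $\C^m$.

We view $S\in\End(V)^G$ as the invariant vector field $v\mapsto Sv$. The identity is then the Euler field $E$. As a derivation, $S$ preserves each $I_k$, so $Sr=\Lambda_Sr$ for a constant matrix $\Lambda_S$. By the chain rule, a vector field $A$ on an open subset of $X$ is a lift of $r_*S$ if and only if
\begin{equation}\label{eq:lift}
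Ap=\Lambda_S\,p.
\end{equation}

\begin{definition}
We call $S\in\End(V)^G$ \emph{positive} if its eigenvalues on every $I_k$ are positive real numbers. In that case $e^{-t\Lambda_S}\to0$ as $t\to\infty$.
\end{definition}

The point $0\in Q$ has the label $(G,V)$, so the closed orbit in $p^{-1}(0)$ is a fixed point $x_0$. By a \emph{chart} we mean a $G$-biholomorphism $h$ from a saturated neighbourhood of $x_0$ onto a saturated neighbourhood of $0$ in $V$, with $h(x_0)=0$. Charts exist by the slice theorem.

\begin{lemma}\label{lem:glue}
Let $S\in\End(V)^G$, and suppose that $r_*S$ has a lift near each point of $X$. Let $A_0$ be an invariant lift on a saturated neighbourhood $U_0$ of $x_0$. Then $r_*S$ has an invariant lift $A$ on $X$ with the same $1$-jet as $A_0$ at $x_0$.
\end{lemma}

\begin{proof}
Let $\mathscr M$ be the sheaf of vector fields on $X$ that annihilate $p$ and have zero $1$-jet at $x_0$. It is coherent, being the kernel of $dp\colon\mathscr I^2\mathscr T_X\to\O_X^m$, where $\mathscr I$ is the ideal sheaf of $x_0$ and $\mathscr T_X$ is the tangent sheaf. Cover $X$ by $U_0$ and by open sets $U_i\not\ni x_0$ carrying lifts $A_i$. The differences $A_i-A_j$ form a cocycle in $\mathscr M$. By Theorem B, $A_i-A_j=M_i-M_j$ with $M_i\in\mathscr M(U_i)$. The fields $A_i-M_i$ glue to a lift with the required $1$-jet. Averaging over $K$ does not change this $1$-jet, since $x_0$ is fixed and $A_0$ is invariant.
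\end{proof}

The following is a special case of \cite[Corollary 3.3]{KLSlin}.

\begin{lemma}\label{lem:complete}
Let $A$ be an invariant lift of $r_*S$ on $X$. Then the flow $\psi_t$ of $A$ exists for all $t\in\R$, and
\begin{equation}\label{eq:flow}
p\circ\psi_t=e^{t\Lambda_S}p.
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{eq:lift}, an integral curve $x(t)$ satisfies $p(x(t))=e^{t\Lambda_S}p(x(0))$. Suppose that its maximal interval has a finite endpoint $b$. Then $p(x(t))$ tends to some $q\in Q$ as $t\to b$. Choose a point of the closed orbit over $q$, a neighbourhood $U$ of this point, and $\epsilon>0$ such that the integral curves starting in $U$ exist for $|t|<\epsilon$. By invariance, so do those starting in $GU$. Lemma \ref{lem:saturated} shows that $x(t)\in GU$ for $t$ near $b$. Hence the curve continues past $b$, a contradiction.
\end{proof}

\begin{proposition}\label{prop:limit}
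Let $S\in\End(V)^G$ be positive, and let $A$ be an invariant lift of $r_*S$ on $X$, with flow $\psi_t$. Suppose that $A(x_0)=0$ and that the linear part $L\in\End(V)^G$ of $A$ in a chart $h$ is unipotent. Then
\begin{equation}\label{eq:limit}
\Phi(x)=\lim_{t\to\infty}e^{tL}\,h(\psi_{-t}(x))
\end{equation}
exists for all $x\in X$ and defines a $G$-biholomorphism $\Phi\colon X\to V$.
\end{proposition}

\begin{proof}
We first work near $x_0$. Rescaling a Jordan basis for $L$, we find a hermitian inner product on $V$ with $\|L-E\|\leq1/8$. Write $(h_*A)(v)=Lv+F(v)$. There are a constant $c$ and a ball $D$ centred at $0$, relatively compact in the image of $h$, on which $|F(v)|\leq c|v|^2\leq|v|/8$. On $D$ we then have
\[
\operatorname{Re}\langle Lv+F(v),v\rangle\geq\tfrac34|v|^2 .
\]
Hence the integral curve $v(t)$ of $-h_*A$ starting at $v\in D$ stays in $D$ for $t\geq0$, and $|v(t)|\leq e^{-3t/4}|v|$. Therefore
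\[
\Big|\frac{d}{dt}\,e^{tL}v(t)\Big|=\big|e^{tL}F(v(t))\big|\leq e^{9t/8}\cdot c\,e^{-3t/2}|v|^2=c\,e^{-3t/8}|v|^2 .
\]
Integrating, we see that the limit \eqref{eq:limit} exists uniformly on $U=h^{-1}(D)$, and that $\Phi=h+O(|h|^2)$ there. So $\Phi$ is holomorphic on $U$ and maps some neighbourhood of $x_0$ biholomorphically onto a neighbourhood of $0$.

Now let $x\in X$ be arbitrary. Since $S$ is positive, \eqref{eq:flow} gives $p(\psi_{-t}(x))\to0$ as $t\to\infty$. By Lemma \ref{lem:saturated} applied to $GU$, we have $\psi_{-s}(x)\in gU$ for some $s$ and some $g\in G$. The backward flow draws $U$ into $x_0$ and commutes with $g$, and $gx_0=x_0$. Hence
\begin{equation}\label{eq:attract}
\psi_{-t}(x)\to x_0\quad\text{as }t\to\infty .
\end{equation}
In particular, the open sets $\psi_s(U)$ cover $X$. On $\psi_s(U)$ the limit \eqref{eq:limit} exists and equals $e^{sL}\circ\Phi\circ\psi_{-s}$. Thus $\Phi$ is holomorphic on $X$, and
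\begin{equation}\label{eq:conjugate}
\Phi\circ\psi_s=e^{sL}\circ\Phi,\qquad s\in\R .
\end{equation}
It is $G$-equivariant because $e^{tL}$, $h$ and $\psi_{-t}$ are.

If $\Phi(x)=\Phi(y)$, then $\Phi(\psi_{-t}(x))=\Phi(\psi_{-t}(y))$ for all $t$. By \eqref{eq:attract} and the injectivity of $\Phi$ near $x_0$, we get $x=y$. The image of $\Phi$ contains a neighbourhood of $0$, and by \eqref{eq:conjugate} it is stable under every $e^{sL}$. As $e^{-sL}\to0$ when $s\to\infty$, the image is $V$. So $\Phi$ is a holomorphic bijection, hence a biholomorphism.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main1}]
Take $S=E$, which is positive. The given local $G$-biholomorphisms pull $E$ back to local lifts of $r_*E$. Let $h$ be one of these biholomorphisms over a neighbourhood of $0\in Q$. It is a chart with $r\circ h=p$. Lemma \ref{lem:glue}, with $A_0=h^*E$, gives an invariant lift on $X$ that vanishes at $x_0$ and has linear part $L=E$. Proposition \ref{prop:limit} now gives a $G$-biholomorphism $\Phi\colon X\to V$. Finally, for $x\in X$ and large $t$,
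\[
r\big(e^{t}h(\psi_{-t}(x))\big)=e^{t\Lambda_E}\,p(\psi_{-t}(x))=p(x),
\]
so $r\circ\Phi=p$.
\end{proof}

\section{Proof of Theorem \ref{thm:main2}}\label{sec:second}

\noindent
Largeness enters only through the next lemma, which is the first-order case of Schwarz's lifting theorem \cite[Theorem 0.4]{Schwarz1995} in its holomorphic form \cite[Remark 2.4]{Schwarz2013}. This case has a short cohomological proof, of a kind already used in \cite{Schwarz2013} and \cite[Proposition 3.3]{KS}. The lemma applies to $V$ as well as to $X$.

\begin{lemma}\label{lem:lift}
If $X$ is large, then every vector field $B$ on a Stein open set $\Omega\subset Q$ has an invariant lift to $p^{-1}(\Omega)$.
\end{lemma}

\begin{proof}
The manifold $Y=p^{-1}(\Omega)$ is Stein. The points $y\in Y$ at which the infinitesimal action $\lie g\to T_yY$ is not injective form a closed analytic set $Z$. By largeness, $Z$ has codimension at least $3$. Put $Y'=Y\setminus Z$. Then $H^1(Y',\O)=0$ by Scheja's theorem and Theorem B. On $Y'$ the infinitesimal action gives an exact sequence of vector bundles
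\[
0\to Y'\times\lie g\to TY'\to\mathscr N\to0 .
\]
Over $Y_\pr=Y\cap X_\pr\subset Y'$, the map $p$ is a principal bundle, so $dp$ identifies $\mathscr N$ with $p^*TQ$. Thus $B$ defines a section of $\mathscr N$ over $Y_\pr$. It extends to $Y'$ by Hartogs' theorem, since $Y'\setminus Y_\pr$ has codimension at least $2$. As $H^1(Y',\O\otimes\lie g)=0$, the section is the image of a vector field on $Y'$, which extends to $Y$, again by Hartogs' theorem. This field is a lift of $B$ on the dense set $Y_\pr$, hence on $Y$. Now average over $K$.
\end{proof}

Next we see what the quotient remembers of the linear part of a vector field. Let $R$ be the local ring of germs of invariant holomorphic functions on saturated neighbourhoods of $0\in V$, and let $\m$ be its maximal ideal. Since $r^*\colon\O_{Q,0}\to R$ is an isomorphism, $r_1,\dots,r_m$ generate $\m$, and the natural map $I/I^2\to\m/\m^2$ is onto. It has a left inverse, which sends a germ to the classes of its homogeneous Taylor terms. We may therefore identify $\m/\m^2$ with the graded vector space $I/I^2$.

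\begin{lemma}\label{lem:eigenvalues}
Let $C$ be an invariant vector field on a saturated neighbourhood of $0\in V$, with $C(\m)\subset\m$. Then $C(0)=0$. Let $T\in\End(V)^G$ be the linear part of $C$, and let $T_s\in\End(V)^G$ be the semisimple part of $T$.
\begin{enumerate}
\item The derivations $C$ and $T$ have the same eigenvalues on $\m/\m^2$.
\item If these eigenvalues are all positive, then $T$ is positive.
\item If they are all zero, then $T_s$ annihilates $R$.
\end{enumerate}
\end{lemma}

\begin{proof}
The vector $C(0)$ lies in $V^G$, and $\ell(C(0))=(C\ell)(0)=0$ for every invariant linear form $\ell$. Hence $C(0)=0$. The derivation $T$ preserves the grading of $\m/\m^2$. The derivation $C-T$ raises the order of vanishing, so it maps each graded piece into the sum of the higher ones. This proves (1).

On each $I_k$, the derivation $T_s$ is the semisimple part of the derivation $T$. So there are homogeneous eigenvectors $f_1,\dots,f_n\in I$ of $T_s$ whose classes form a basis of $I/I^2$. Their eigenvalues $\lambda_1,\dots,\lambda_n$ are those in (1). The nonconstant monomials in the $f_i$ span $I$, and each is an eigenvector of $T_s$ whose eigenvalue is a nonempty sum of $\lambda_i$'s. This proves (2). In case (3) it shows that $T_s$ annihilates $I$, hence every Taylor term of every element of $R$.
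\end{proof}

\begin{proposition}\label{prop:transfer}
Suppose that the following condition holds.
\begin{enumerate}
\item[(L)] For every $q\in Q$, a vector field defined near $q$ has an invariant lift to some saturated neighbourhood of $p^{-1}(q)$ in $X$ if and only if it has one to some saturated neighbourhood of $r^{-1}(q)$ in $V$.
\end{enumerate}
Then $X$ is $G$-biholomorphic to $V$.
\end{proposition}

\begin{proof}
Use a chart to identify a saturated neighbourhood of $x_0$ with one of $0\in V$; we shrink it as needed. Both $p$ and $r$ are defined there, and $p^*$ and $r^*$ are two isomorphisms of $\O_{Q,0}$ onto $R$. If invariant fields $C'$ and $C''$ satisfy $p_*C'=r_*C''$, then as derivations they are conjugate by an automorphism of $R$. So if one of them preserves $\m$, then both do, and they have the same eigenvalues on $\m/\m^2$.

First we pass from $X$ to $V$. By (L), there is an invariant field $C$ near $0$ with
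\[
r_*C=p_*E .
\]
The eigenvalues of $E$ on $\m/\m^2$ are positive integers, hence so are those of $C$. By Lemma \ref{lem:eigenvalues}, $C$ vanishes at $0$ and its linear part $S$ is positive.

Now we pass back to $X$. The field $S$ is defined on all of $V$, so by (L), $r_*S$ has an invariant lift near every fibre of $p$. Let $A_1$ be such a lift near $x_0$. Then
\[
p_*(A_1-E)=r_*(S-C).
\]
The field $S-C$ vanishes at $0$ and has zero linear part, so its eigenvalues on $\m/\m^2$ are zero by Lemma \ref{lem:eigenvalues}(1). Hence $A_1-E$ preserves $\m$ and has only the eigenvalue zero on $\m/\m^2$. By the same lemma, $A_1-E$ vanishes at $0$, and the semisimple part $N_s$ of its linear part $N$ annihilates $R$. Thus $p_*N_s=0$, and
\[
A_0=A_1-N_s
\]
is another invariant lift of $r_*S$ near $x_0$. It vanishes at $x_0$, and its linear part $E+(N-N_s)$ is unipotent. Lemma \ref{lem:glue} gives an invariant lift on $X$ with the same $1$-jet, and Proposition \ref{prop:limit} applies to it.
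\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main2}]
Both $X$ and $V$ are large. By Lemma \ref{lem:lift}, every germ of a vector field on $Q$ has invariant lifts to both, so (L) holds. Proposition \ref{prop:transfer} gives a $G$-biholomorphism $\Phi\colon X\to V$. For the last assertion, replace $\phi$ by the stratified biholomorphism that $\Phi$ induces.
\end{proof}

\section{Small representations}\label{sec:small}

\noindent
Following \cite{KLSOka}, say that $V$ has the \emph{infinitesimal lifting property} if every vector field that is defined near a point $q\in Q_V$ and is tangent to the Luna strata has an invariant lift to a saturated neighbourhood of $r^{-1}(q)$. Many modules that are not large have this property. Examples are the orthogonal modules \cite[Theorems 3.7 and 6.7]{Schwarz1980} and the small $\SL_2(\C)$-modules treated in \cite[Section 5]{KLSlin}.

The criterion of \cite[Section 5]{KLSlin}, restated in \cite[Theorem 3.3(2)]{KLSsurvey}, gives linearisability when $V$ has both this property and a \emph{deformation property}. The latter requires $t^{-1}\circ\theta\circ t$ to have a limit as $t\to0$ for stratified automorphisms $\theta$ of $Q_V$ fixing $0$, where $t\in\C^*$ acts through scalar multiplication on $V$. The second hypothesis is not needed.

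\begin{theorem}\label{thm:ILP}
Let $X$ be a Stein $G$-manifold, and let $V$ be a $G$-module with the infinitesimal lifting property. If there is a stratified biholomorphism $Q_X\to Q_V$, then $X$ is $G$-biholomorphic to $V$.
\end{theorem}

\begin{proof}
Corresponding fibres of $p$ and $r$ have $G$-biholomorphic saturated neighbourhoods, and $G$-biholomorphisms preserve labels. So vector fields tangent to the strata have local invariant lifts to $X$ as well as to $V$.

Conversely, an invariant field induces a field tangent to the strata. Indeed, in a local model $G\times^HW_0$, the stratum with label $(H,W)$ is the image of $W_0\cap W^H$. At a point $[e,w]$ with $w\in W_0\cap W^H$, the value of an invariant field is fixed by $H$, so it lies in $(\lie g/\lie h)^H\oplus W^H$. The differential of the quotient map kills the first summand and maps the second into the tangent space of the stratum.

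Hence each side of (L) says that the field is tangent to the strata near $q$, and Proposition \ref{prop:transfer} applies.
\end{proof}

\begin{remark}
For $\dim G\leq1$, Kutzschebauch and Schwarz \cite{KS} proved that a stratified biholomorphism suffices with no hypothesis on $V$. Our argument requires vector fields to lift. It does not recover that theorem in full, and it does not decide whether the same is true for every $G$.
\end{remark}

\end{document}
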